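\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\vp{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}
\allowdisplaybreaks

\title[A short proof of stable phase retrieval]{A short proof of stable phase retrieval for infinite dimensional subspaces of $L_2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}: 42C15, 46B42, 60E15}

\begin{abstract}
Calderbank, Daubechies, Freeman, and Freeman characterized the orthonormal sequences $(y_j)$ of independent mean-zero random variables for which the closed span of the functions $y_j+1_{(j,j+1]}$ does stable phase retrieval in $L_2(\R)$. We give a short, self-contained proof of their full theorem, and we lower the factor $6$ in its stability bound to $\sqrt6$. The proof consists of one resampling of the coordinates and one integration against a bounded Riesz product.

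The same Riesz product also gives a short proof, with an explicit constant, of the recent theorem of Abdalla, de Dios Pont, Ramos, and Taylor, in which the indicator functions are absent.
\end{abstract}

\maketitle

\section{Introduction}

Given a frame or a continuous frame $(\phi_t)_{t\in\Omega}$ of a real Hilbert space $H$, the phase retrieval problem asks for the reconstruction of $x\in H$, up to sign, from the magnitudes $|\langle x,\phi_t\rangle|$. The coefficient functions $t\mapsto\langle x,\phi_t\rangle$ form a subspace of $L_2(\Omega)$, and the problem can be posed for any such subspace, whether or not it comes from a frame. A subspace $X$ of a real $L_2$-space does {\em $C$-stable phase retrieval} if
$$\min\big(\|f-g\|,\|f+g\|\big)\leq C\big\||f|-|g|\big\|\qquad\textrm{for all }f,g\in X,$$
and it does {\em stable phase retrieval} if this holds for some $C$. An infinite dimensional subspace which comes from a frame \cite{CCD} or a continuous frame \cite{AG} never has this property. The first infinite dimensional subspaces which do have it were found by Calderbank, Daubechies, Freeman, and Freeman \cite{CDFF}. The purpose of this paper is to simplify the proof of their main theorem.

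We regard $[0,1]$ as a probability space, with Lebesgue measure $\Prob$ and expectation $\E$, and we extend functions on $[0,1]$ by zero to $\R$. A norm without a subscript is an $L_2$ norm, and $p\wedge q$ denotes $\min(p,q)$. Independence has its usual meaning. (The definition in \cite{CDFF} is phrased through linear spans. It is equivalent, as one sees by factoring the joint characteristic function.)

\begin{thm}[{\cite[Theorem 1.1]{CDFF}}]\label{T:main}
Suppose that $y_1,y_2,\ldots\in L_2([0,1])$ are independent, have mean zero, and have norm one. Put $x_j=y_j+1_{(j,j+1]}$, and let $Y=\overline{\spn}(y_j)\subseteq L_2([0,1])$ and $X=\overline{\spn}(x_j)\subseteq L_2(\R)$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ does stable phase retrieval.
\item For some $a,\gamma>0$, every $x\in Y$ satisfies $\Prob(|x|\geq a\|x\|)\geq\gamma$.
\item For some $A>0$, every $y_j$ satisfies $A\|y_j\|\leq\|y_j\|_{L_1}\leq\|y_j\|$.
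\item For some $\vp>0$, no two independent unit vectors of $Y$ can be given disjoint supports by perturbations of norm less than $\vp$.
\end{enumerate}
Moreover, if $(2)$ holds with constants $a$ and $\gamma$, then $X$ does $\sqrt6\,a^{-1}\gamma^{-1}$-stable phase retrieval.
\end{thm}

The constant in \cite{CDFF} is $6a^{-1}\gamma^{-1}$. The upper bound in (3) is automatic, so (3) says that $\inf_j\|y_j\|_{L_1}>0$.

The proof in \cite{CDFF} uses five lemmas and Khintchine's inequality. For $(2)\Rightarrow(1)$, it compares the coefficients of $f$ and $g$ sign by sign and carries an error sequence through the estimates. For $(3)\Rightarrow(2)$, it proves that $(y_j)$ is unconditional in $L_1$, introduces random signs, and estimates a square function. Our proof uses two lemmas, each a few lines long, and it quotes nothing beyond the basic properties of the integral and of independence. The first lemma shows that {\em any} two vectors of $Y$ can be replaced by independent copies, at a cost which is exactly of the kind that the indicator functions measure. There is then no error sequence to track and there are no cases. The second lemma gives the lower $L_1$ estimate on $Y$ by integrating against a single bounded function. The converse implications both follow from $(|p|\wedge|q|)^2\leq|pq|$.

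Several ingredients come from earlier work. From \cite{CDFF} we keep the partition of the index set and the idea of intersecting two independent events given by (2). Working with $|f+g|\wedge|f-g|$ is the approach of Freeman, Oikhberg, Pineau, and Taylor \cite{FOPT}, who showed that real stable phase retrieval is equivalent to the absence of almost disjoint pairs. Resampling coordinates is a standard device, familiar from the Efron--Stein inequality \cite{ES}. Bounded Riesz products with imaginary coefficients go back to Salem and Zygmund \cite{SZ}, and they are a classical route to Khintchine's inequality; see \cite{B}. The factors of our product are built from essentially the test functions of Abdalla, de Dios Pont, Ramos, and Taylor \cite[Lemma 2.2]{ADRT}. In that paper the test functions extract individual coefficients, while the lower $L_1$ estimate is obtained from symmetrization and Khintchine's inequality.

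The main result of \cite{ADRT} removes the indicator functions when the $L_1$ norms are also bounded away from $1$. This had been done by Christ, Pineau, and Taylor \cite{CPT} under higher moment assumptions. Two proofs are given in \cite{ADRT}, one through infinitely divisible laws and one through anticoncentration estimates of Sperner type. Our Riesz product proves this result directly as well.

\begin{thm}[{\cite[Theorem 1.2]{ADRT}, with an explicit constant}]\label{T:no_ind}
Let $(y_j)$ and $Y$ be as in Theorem \ref{T:main}. Suppose that $\|y_j\|_{L_1}\geq A>0$ for all $j\geq1$ and $\|y_j\|_{L_1}\leq B<1$ for all $j\geq2$. Then $Y$ does $\big(71A^{-2}+6(1-B)^{-1}\big)$-stable phase retrieval.
\end{thm}

Section \ref{S:2} contains the implication $(2)\Rightarrow(1)$ and the stability bound, and Section \ref{S:3} completes the proof of Theorem \ref{T:main}. Section \ref{S:4} proves Theorem \ref{T:no_ind} and is not needed for Theorem \ref{T:main}. The finite dimensional sampling theorems of \cite{CDFF} are separate results and are not treated here. The notation $y_j,x_j,Y,X$ of Theorem \ref{T:main} is used throughout.

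\section{Stable phase retrieval by resampling}\label{S:2}

In this section we prove the quantitative part of Theorem \ref{T:main}.

\begin{thm}\label{T:stable}
If $\Prob(|x|\geq a\|x\|)\geq\gamma$ for all $x\in Y$, then $X$ does $\sqrt6\,a^{-1}\gamma^{-1}$-stable phase retrieval.
\end{thm}

We use two elementary facts. The first is the pointwise identity
\begin{equation}\label{E:min}
\big||f|-|g|\big|=|f+g|\wedge|f-g|.
\end{equation}
The second is that $|p|\wedge|q|$ is the distance from $(p,q)\in\R^2$ to the union of the coordinate axes. It is therefore a $1$-Lipschitz function of $(p,q)$, and so any $u,v,u',v'$ in an $L_2$-space satisfy
\begin{equation}\label{E:lip}
\big\||u|\wedge|v|\big\|\leq\big\||u'|\wedge|v'|\big\|+\big(\|u-u'\|^2+\|v-v'\|^2\big)^{1/2}.
\end{equation}

For $u,v\in Y$, the functions $u(s)$ and $v(t)$ of $(s,t)\in[0,1]^2$ are independent copies of $u$ and $v$. The following lemma compares them with the original pair.

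\begin{lem}\label{L:resample}
If $u=\sum\alpha_jy_j$ and $v=\sum\beta_jy_j$ belong to $Y$, then
$$\big\||u(s)|\wedge|v(t)|\big\|_{L_2([0,1]^2)}\leq\big\||u|\wedge|v|\big\|+\Big(2\sum\alpha_j^2\wedge\beta_j^2\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Let $J=\{j:|\alpha_j|\geq|\beta_j|\}$. On $[0,1]^2$, put $z_j=y_j(s)$ for $j\in J$ and $z_j=y_j(t)$ for $j\notin J$. The $z_j$ are independent and each $z_j$ is distributed as $y_j$. Hence $u'=\sum\alpha_jz_j$ and $v'=\sum\beta_jz_j$ have the same joint distribution as $u$ and $v$, and $\||u'|\wedge|v'|\|=\||u|\wedge|v|\|$. The functions $y_j(s)-y_j(t)$ are orthogonal and have norm $\sqrt2$, so
$$\|u(s)-u'\|^2+\|v(t)-v'\|^2=2\sum_{j\notin J}\alpha_j^2+2\sum_{j\in J}\beta_j^2=2\sum\alpha_j^2\wedge\beta_j^2.$$
Now apply \eqref{E:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Given $f,g\in X$, write $f+g=\sum\alpha_jx_j$ and $f-g=\sum\beta_jx_j$, and let $u=\sum\alpha_jy_j$ and $v=\sum\beta_jy_j$. Then $\|f+g\|=\sqrt2\|u\|$ and $\|f-g\|=\sqrt2\|v\|$, and \eqref{E:min} gives
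$$\big\||f|-|g|\big\|^2=\big\||u|\wedge|v|\big\|^2+\sum\alpha_j^2\wedge\beta_j^2.$$
The independent events $|u(s)|\geq a\|u\|$ and $|v(t)|\geq a\|v\|$ occur together with probability at least $\gamma^2$. This gives the first inequality below, and Lemma \ref{L:resample} with the Cauchy--Schwarz inequality gives the second:
$$a\gamma\min(\|u\|,\|v\|)\leq\big\||u(s)|\wedge|v(t)|\big\|_{L_2([0,1]^2)}\leq\sqrt3\,\big\||f|-|g|\big\|.$$
Multiplying by $\sqrt2\,a^{-1}\gamma^{-1}$ proves the theorem.
\end{proof}

\section{Comparing the $L_1$ and $L_2$ norms}\label{S:3}

Let $h_j=1_{\{y_j>0\}}-\Prob(y_j>0)$. Then $|h_j|\leq1$ and $\E h_j=0$. As $y_j$ has mean zero, we also have $\E(y_jh_j)=\E\max(y_j,0)=\frac12\|y_j\|_{L_1}$. For real numbers $c_1,\dots,c_n$ with $\sum c_j^2\leq1$, consider the Riesz product
\begin{equation}\label{E:R}
R=\prod_{j=1}^n(1+ic_jh_j),\qquad\textrm{for which}\qquad|R|\leq\prod_{j=1}^n(1+c_j^2)^{1/2}\leq\sqrt e\leq2.
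\end{equation}
Its $j$th factor has mean one and is a function of $y_j$ alone.

\begin{lem}\label{L:L1}
If $\|y_j\|_{L_1}\geq A$ for all $j$, then $\|x\|_{L_1}\geq\frac A4\|x\|$ for all $x\in Y$.
\end{lem}

\begin{proof}
By density and scaling, it suffices to consider $x=\sum_{j=1}^nc_jy_j$ with $\sum c_j^2=1$. Form $R$ with these coefficients. By independence, $\E(y_jR)=\E\big(y_j(1+ic_jh_j)\big)=\frac i2c_j\|y_j\|_{L_1}$. Therefore
\[2\|x\|_{L_1}\geq|\E(xR)|=\frac12\sum_{j=1}^nc_j^2\|y_j\|_{L_1}\geq\frac A2.\qedhere\]
\end{proof}

We can now finish the proof of the characterization.

\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem \ref{T:stable} gives $(2)\Rightarrow(1)$ and the stability bound.

$(3)\Rightarrow(2)$. We use the Paley--Zygmund argument. If $x\in Y$ is a unit vector and $a=A/8$, then Lemma \ref{L:L1} and the Cauchy--Schwarz inequality give
$$2a\leq\E|x|\leq a+\E\big(|x|1_{\{|x|\geq a\}}\big)\leq a+\Prob(|x|\geq a)^{1/2}.$$
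So (2) holds with $\gamma=a^2$.

$(2)\Rightarrow(4)$. If $u,v\in Y$ are independent unit vectors, then $|u|\wedge|v|\geq a$ with probability at least $\gamma^2$. If they lie at distance less than $\vp$ from disjointly supported functions $u'$ and $v'$, then \eqref{E:lip} gives $a\gamma\leq\||u|\wedge|v|\|<\sqrt2\,\vp$. So (4) holds with $\vp=a\gamma/2$.

$(4)\Rightarrow(3)$ and $(1)\Rightarrow(3)$. Suppose that (3) fails, and let $\vp>0$. As $\|y_1\|_{L_1}>0$, there is $j\geq2$ with $\|y_j\|_{L_1}<\vp^2$. Then $w=|y_1|\wedge|y_j|$ satisfies
$$\|w\|^2\leq\E|y_1y_j|=\|y_1\|_{L_1}\|y_j\|_{L_1}<\vp^2.$$
The functions $y_11_{\{|y_1|>|y_j|\}}$ and $y_j1_{\{|y_1|\leq|y_j|\}}$ have disjoint supports, and they differ pointwise from $y_1$ and $y_j$ by at most $w$. Also, $f=x_1+x_j$ and $g=x_1-x_j$ satisfy $\|f\pm g\|=2\sqrt2$, while $\||f|-|g|\|=2\|w\|<2\vp$ by \eqref{E:min}. Since $\vp$ was arbitrary, both (4) and (1) fail.
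\end{proof}

The proof of $(1)\Rightarrow(4)$ in \cite{CDFF} takes the two vectors in (4) to be spanned by disjoint subsets of $(y_j)$. Independent vectors need not be of this form, as $y_1+y_2$ and $y_1-y_2$ show in the Gaussian case. The argument above applies to both readings of (4).

\section{Stability without the indicator functions}\label{S:4}

In Section \ref{S:3} we integrated one vector of $Y$ against $R$. We now do the same with a product of two vectors. The bound for the diagonal terms below is the coefficient extraction of \cite[Remark 2.3]{ADRT}, and the Riesz product handles all of the off-diagonal terms at once.

\begin{proof}[Proof of Theorem \ref{T:no_ind}]
Let $u=\sum_{j=1}^n\alpha_jy_j$ and $v=\sum_{j=1}^n\beta_jy_j$ be unit vectors. Put $\eta=\|uv\|_{L_1}$ and $\rho=\E(uv)=\sum\alpha_j\beta_j$, so that $|\rho|\leq\eta\leq1$. We will bound $\eta$ from below. Replacing $v$ by $-v$ if necessary, we assume that $\alpha_1\beta_1\leq0$.

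By independence, $\E(uv\,|\,y_j)-\rho=\alpha_j\beta_j(y_j^2-1)$, and the left side has $L_1$ norm at most $2\eta$. For $j\geq2$ we have $\E|y_j^2-1|\geq\E(|y_j|-1)^2\geq2(1-B)$. Together with $\alpha_1\beta_1\leq0$, this gives
\begin{equation}\label{E:diag}
\alpha_j\beta_j\leq(1-B)^{-1}\eta\qquad\textrm{for all }1\leq j\leq n.
\end{equation}

Let $\tau_j=(\alpha_j+\beta_j)/2$ and $\sigma=(1+\rho)/2$, so that
$$\sum\alpha_j\tau_j=\sum\beta_j\tau_j=\sum\tau_j^2=\sigma\leq1.$$
Form the product \eqref{E:R} with $c_j=A\tau_j/\|y_j\|_{L_1}$, noting that $|c_j|\leq|\tau_j|$. By independence, $\re\E(y_j^2R)=1$ for each $j$, and $\E(y_jy_kR)=-\frac{A^2}4\tau_j\tau_k$ for $j\neq k$. Hence
$$\re\E(uvR)=\rho-\frac{A^2}4\Big(\sigma^2-\sum\alpha_j\beta_j\tau_j^2\Big).$$
We solve for $\sigma^2$ and use $|\E(uvR)|\leq2\eta$, $|\rho|\leq\eta$, and \eqref{E:diag} to get
$$\frac14-\frac\eta2\leq\sigma^2\leq12A^{-2}\eta+(1-B)^{-1}\eta.$$
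As $A\leq1$, it follows that $1\leq K\eta$, where $K=50A^{-2}+4(1-B)^{-1}$.

Since $|uv|\leq(|u|\wedge|v|)(u^2+v^2)^{1/2}$, the Cauchy--Schwarz inequality gives $\eta\leq\sqrt2\,\||u|\wedge|v|\|$. Thus $1\leq\sqrt2K\||u|\wedge|v|\|$ for all unit vectors $u,v\in\spn(y_j)$, and by density for all unit vectors in $Y$. For arbitrary nonzero $u,v\in Y$ we conclude that
$$\big\||u|\wedge|v|\big\|\geq\min(\|u\|,\|v\|)\,\bigg\|\frac{|u|}{\|u\|}\wedge\frac{|v|}{\|v\|}\bigg\|\geq\frac{\min(\|u\|,\|v\|)}{\sqrt2K}.$$
Taking $u=f+g$ and $v=f-g$ and using \eqref{E:min}, we see that $Y$ does $\sqrt2K$-stable phase retrieval. Finally, $\sqrt2K\leq71A^{-2}+6(1-B)^{-1}$.
\end{proof}

\end{document}
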